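\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exmp}[thm]{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{When the Space of Compatible Conditionals\\ is Defined by Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slavkovic and Sullivant proved that compatibility of full conditionals is decided by their pattern of zeros and by binomial equations. We drop the hypothesis that the conditionals are full. We classify all lists of conditionals and marginals whose compatibility can be decided by equations on all finite state spaces, and for these lists we give the equations, as rank conditions valid for any pattern of zeros. For every other list, inequalities are unavoidable. We also determine exactly when the equations can be chosen independently of the zeros, and when they can be chosen to be equalities of generalized odds ratios. The classification contains Vorob'ev's theorem on consistent marginals as a special case.
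\end{abstract}

\noindent\emph{Key words:} Compatible conditionals, Join tree, Structural zeros, Toric variety

\section{Introduction}

A statistical model is often specified by writing down some of its conditional and marginal distributions \cite{Besag,ACS}. One then has to know whether any joint distribution has them. In two basic cases the answer is given by equations. For marginals, Vorob'ev \cite{Vor} showed that agreement on overlaps is always sufficient precisely when the underlying hypergraph is acyclic. For full conditionals, which involve every variable, Slavkovic and Sullivant \cite{SS} showed that conditional arrays are compatible if and only if they have the same zeros and satisfy the binomials given by the induced circuits of a bipartite graph.

Later work on the second theorem has mostly kept the conditionals full. Morton \cite{Mor} extended the toric description to probabilities of single outcomes given arbitrary events. Criteria based on ratio matrices and graphs appear in \cite{Song,YCW}, and Emerson \cite{Em} determined the complexity of the problem for succinctly encoded arrays. General lists can be tested by linear programming \cite{ACS}. Burigana and Vicovaro \cite{BV} give an algebraic framework for them and several compatibility criteria, and Miranda and Zaffalon \cite{MZ} study the role of the running intersection property. To our knowledge, it has not been determined which lists admit an intrinsic description like the one in \cite{SS}. That is the purpose of this paper.

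Let $X_1,\ldots,X_n$ be random variables, with $X_v$ taking values in $[d_v]$ and $d_v\ge2$. We call $d=(d_1,\ldots,d_n)$ the \emph{format}. Put $\X_U=\prod_{v\in U}[d_v]$ and $\X=\X_{[n]}$. The $U$-margin of a real array $P$ is written $P_U$, and an array on $\X_U$ is also regarded as a function on $\X_V$ for $V\supseteq U$.

A \emph{scheme} consists of pairs $(A_1,B_1),\ldots,(A_m,B_m)$ of disjoint subsets of $[n]$ with $A_i\ne\emptyset$, and a simplicial complex $\Delta$ on $[n]$ containing every $B_i$. We set $S_i=A_i\cup B_i$. A \emph{tuple} $C=(C^1,\ldots,C^m)$ consists of an array $C^i$ on $\X_{S_i}$ for each $i$. A probability distribution $P$ on $\X$ \emph{fits} $C$ if $P_{S_i}=P_{B_i}C^i$ for all $i$. The tuple is \emph{compatible} if it is fitted by some $P$ with $P_F>0$ for all $F\in\Delta$.

When $\Delta$ is generated by the $B_i$, this says that each $p(x_{A_i}|x_{B_i})$ is defined and equals $C^i$, which is the convention of \cite{SS}. When $\Delta=2^{[n]}$, it asks for a positive joint distribution. Marginals are the case $B_i=\emptyset$.

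\begin{prob}
For which schemes is compatibility of conditional arrays decided by their zeros and by polynomial equations, and what are the equations?
\end{prob}

The answer uses the following notions. For nonempty $K\subseteq[m]$ put
\[
A_K=\bigcup_{i\in K}A_i,\qquad S_K=\bigcup_{i\in K}S_i,\qquad B_K=S_K\setminus A_K .
\]
A partition of $[m]$ is \emph{triangular} if its parts can be ordered $K_1,\ldots,K_r$ so that $A_{K_t}\cap S_{K_s}=\emptyset$ whenever $s<t$. A \emph{join tree} for $K$ is a tree on the vertex set $K$ in which $\{i\in K:v\in S_i\}$ is connected or empty for every $v$.

\begin{defn}\label{def:core}
Start with $R_i=B_i$ for $i\in K$, and draw an arrow $i\to j$ whenever $R_i\subseteq S_j$. If $i$ and $j$ lie in the same strong component, $R_i\ne R_j$, and $R_i\cup R_j\in\Delta$, replace both sets by $R_i\cap R_j$ and update the arrows. Repeat until no such step is possible. The final sets $R_i$ are the \emph{cores} of $K$, and the final strong components are its \emph{blocks}. The set $K$ is
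\begin{itemize}
\item \emph{irreducible} if it has only one block;
\item \emph{recurrent} if it is irreducible and has a join tree;
\item \emph{reversible} if it has a join tree with $i\to j$ and $j\to i$ for every edge $ij$;
\item \emph{full} if the sets $S_i$, $i\in K$, are all equal.
\end{itemize}
\end{defn}

Each of these properties implies the ones above it. For a recurrent $K$, fix a join tree. Let $M_K(C)$ be the matrix of the linear system
\begin{equation}\label{eq:M}
(u^iC^i)_{S_i\cap S_j}=(u^jC^j)_{S_i\cap S_j}\qquad\text{for all edges }ij
\end{equation}
in unknown arrays $u^i$ on $\X_{B_i}$, $i\in K$. It has $N_K=\sum_{i\in K}|\X_{B_i}|$ columns, and its entries are linear forms in $C$. Finally let
\[
\Sigma=\Sigma(C)=\{x\in\X: C^i(x_{S_i})\ne0\text{ for all }i\in[m]\}.
\]
Join $x,x'\in\Sigma$ if $x_{B_i}=x'_{B_i}$ for some $i\in K$. We call the connected components \emph{$K$-classes} and denote their number by $c_K$.

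\begin{thm}\label{thm:main}
Suppose that $[m]$ has a triangular partition into recurrent sets. Then, in every format, a tuple $C$ is compatible if and only if the following hold.
\begin{enumerate}
\item[(1)] All entries of $C$ are nonnegative.
\item[(2)] $\Sigma$ projects onto $\supp C^i$ for every $i$, and onto $\X_F$ for every $F\in\Delta$.
\item[(3)] $(C^i)_{B_i}=1$ for every $i$.
\item[(4)] $\rank M_K(C)\le N_K-c_K$ for every part $K$.
\end{enumerate}
\end{thm}

Conditions (1)--(3) are necessary for any scheme, because a distribution that fits $C$ is supported in $\Sigma$. We call a tuple that satisfies them \emph{admissible}. A \emph{slice} of $C^i$ is the set of its entries with a given $x_{B_i}$. In a given format, a scheme is
\begin{itemize}
\item \emph{equational} if there are finitely many polynomials such that compatibility of an admissible tuple is determined by which of them vanish;
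\item \emph{algebraic} if the compatible tuples are the admissible common zeros of a set of polynomials;
\item \emph{toric} if that set can be taken to consist of binomials homogeneous in every slice.
\end{itemize}
The first property allows any Boolean combination of equations, and in particular any dependence on the zeros. The second is the form of the theorem in \cite{SS}, and the circuit binomials used there are of the third kind. Our second theorem shows that the hypothesis of Theorem~\ref{thm:main} cannot be weakened, and gives the exact range of all three kinds of description.

\begin{thm}\label{thm:class}
Suppose that $d_v\ge2^{2m+1}$ for all $v$. A scheme is
\begin{enumerate}
\item[(a)] equational if and only if $[m]$ has a triangular partition into recurrent sets, and then the blocks of $[m]$ form such a partition;
\item[(b)] algebraic if and only if $[m]$ has a triangular partition into reversible sets;
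\item[(c)] toric if and only if $[m]$ has a triangular partition into full sets.
\end{enumerate}
The ``if'' directions, and all of (c), hold in every format. All of (a) and (b) hold in every format when each block of $[m]$ has only one distinct core. This is always so for $\Delta=2^{[n]}$.
\end{thm}

The three classes are different, and some assumption on the format is needed in (a); see Section~\ref{sec:ex}. The blocks are found in at most $mn$ steps, so the test in (a) involves no search over partitions. For full conditionals, $[m]$ itself is full and we are in the situation of \cite{SS}. For marginals, $[m]$ is one block with empty core, (4) says that the marginals agree on overlaps, and we recover Vorob'ev's theorem.

The paper is organized as follows. Section~2 illustrates the results for two variables. Section~3 collects facts about cores and join trees. In Section~4 we prove Theorem~\ref{thm:main} and the ``if'' half of Theorem~\ref{thm:class}, and in Section~5 the ``only if'' half. Section~6 contains examples in three and four variables.

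\section{The bivariate case}

Let $n=2$, let $\Delta$ be generated by the $B_i$, and write
\[
C_{jk}=p(X_1=j\,|\,X_2=k),\qquad D_{jk}=p(X_2=k\,|\,X_1=j),\qquad E_j=p(X_1=j).
\]
For the pair $(C,D)$ the system \eqref{eq:M} reads $u_kC_{jk}=u'_jD_{jk}$. The number $c_K$ counts the components of the bipartite graph whose edges are the nonzero cells. Each component contributes at most one dimension to the kernel, and it contributes one exactly when its circuit binomials vanish. So (4) is the condition of \cite{SS}. For a rank approach to this case, compare \cite{GN}.

For the triple $(C,D,E)$ there is again one block, but all cores shrink to $\emptyset$ and $c_K=1$. For admissible arrays, (4) becomes
\[
E_jD_{jk}=C_{jk}\sum_{l}E_{l}D_{lk}\qquad\text{for all }j,k .
\]
This scheme is algebraic but not toric.

Now remove $D$. There are two blocks, and their partition is not triangular because both prescribe $X_1$. The pair $(C,E)$ is compatible when $E$ is a combination of the columns of $C$ with positive weights summing to one. In the binary case with $C_{11}<C_{12}$, this is the condition $C_{11}<E_1<C_{12}$. Equations cannot detect it: a slightly negative weight still produces positive arrays, and these satisfy every identity that compatible arrays do. Section~5 finds a place for such a negative weight in every scheme that fails the test in (a).

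\section{Cores and join trees}

We first record the basic properties of Definition~\ref{def:core}. Its initial arrows record which conditional can follow which in a Gibbs-type sampler; compare \cite{KW}. A step only shrinks the sets $R_i$, so arrows are never lost and the sets $R_i$ remain faces of $\Delta$.

\begin{lem}\label{lem:core}
\begin{enumerate}
\item[(i)] The cores and blocks do not depend on the order of the steps.
\item[(ii)] Each block, taken on its own, is irreducible and has the same cores.
\item[(iii)] If $K$ is irreducible, then no face of $\Delta$ contains two distinct cores, and $B_K=\bigcap_{i\in K}B_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $(R_i^*)$ be the result of one run. We claim that $R_i^*\subseteq R_i$ for all $i$ throughout any other run. If this holds before a step on $i,j$, then $i$ and $j$ are strongly connected for $R^*$, and $R_i^*\cup R_j^*\in\Delta$. Hence $R_i^*=R_j^*\subseteq R_i\cap R_j$. The claim follows, and (i) follows by symmetry.

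(ii) Every strong component that occurs during the run lies inside a block. So the steps made inside a block form a complete run for that block.

(iii) Two distinct cores in one face would allow another step. For the second statement, fix $v\notin A_K$. Initially $v\in R_i$ if and only if $v\in S_i$. While this holds, $v\in S_i$ and $i\to j$ imply $v\in S_j$. So within a strong component $v$ lies in all of the $R_i$ or in none, and a step preserves the equivalence. At the end there is one component, so each $v\in B_K$ lies in every $B_i$. Conversely, $\bigcap B_i$ meets no $A_i$.
\end{proof}

Let $C$ be admissible. We shall use the following consequence of (2).
\begin{equation}\label{eq:cap}
\parbox{0.84\textwidth}{If a function on $\Sigma$ depends only on $x_U$, and also only on $x_V$, and $U\cup V\in\Delta$, then it depends only on $x_{U\cap V}$.}
\end{equation}
Indeed, if $x,x'\in\Sigma$ agree on $U\cap V$, some point of $\Sigma$ agrees with $x$ on $U$ and with $x'$ on $V$. Applying \eqref{eq:cap} at every step shows that \emph{the $K$-class of $x$ depends only on $x_{R_i}$, for each $i\in K$}.

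The next lemma is the reason that no inequalities appear in Theorem~\ref{thm:main}. Its proof adapts the usual $\ell^1$ argument for stationary vectors of a Markov chain.

\begin{lem}\label{lem:sign}
Let $C$ be admissible and $K$ irreducible. Let $u^i$, $i\in K$, be real arrays on $\X_{B_i}$ such that any two of the arrays $Q^i=u^iC^i$ have the same $(S_i\cap S_j)$-margin. Then the function $\sigma_i(x)=\sgn u^i(x_{B_i})\in\{-1,0,1\}$ on $\Sigma$ is the same for all $i\in K$. In particular it is constant on each $K$-class.
\end{lem}

\begin{proof}
We follow the run, maintaining that $\sigma_i$ depends only on $x_{R_i}$. This is true at the start. Suppose that it is true at some stage. Since $\Sigma$ projects onto $\X_{B_i}$, there is no cancellation in the margin $(Q^i)_{R_i}=(u^i)_{R_i}$. So this margin has sign $\sigma_i$ and $\ell^1$ norm $\|u^i\|=\|Q^i\|$. If $i\to j$, then $R_i\subseteq S_i\cap S_j$, and
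\[
\|Q^i\|=\|(Q^i)_{R_i}\|=\|(Q^j)_{R_i}\|\le\|Q^j\|.
\]
Inside a strong component equality must hold, so there is no cancellation in $(Q^j)_{R_i}$ either. For $x\in\Sigma$ the entry $Q^j(x_{S_j})$ has sign $\sigma_j(x)$. Thus $\sigma_j(x)\neq0$ implies $\sigma_i(x)=\sigma_j(x)$. Following arrows backwards, we see that all $\sigma_i$ in one strong component coincide. By \eqref{eq:cap}, the next step preserves our assumption. At the last stage $K$ is a single strong component.
\end{proof}

We also need two standard facts about join trees.

First, suppose that arrays $Q^i$ on $\X_{S_i}$ have equal $(S_i\cap S_j)$-margins along the edges of a join tree. Then they have them for all pairs $i,j$, because $S_i\cap S_j\subseteq S_l$ for every $l$ on the path from $i$ to $j$. If the $Q^i$ are nonnegative, put
\begin{equation}\label{eq:glue}
Q=\prod_{i\in K}Q^i\Big/\prod_{\text{edges }ij}(Q^i)_{S_i\cap S_j}
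\end{equation}
where the numerator is positive, and $Q=0$ elsewhere. Summing out one leaf at a time gives $Q_{S_i}=Q^i$ for every $i$.

Second, call two elements of $S_K$ adjacent if they lie in a common $S_i$, $i\in K$. By a theorem of Beeri, Fagin, Maier and Yannakakis \cite{BFMY}, $K$ has a join tree if and only if this graph has no chordless cycle of length at least four and each of its cliques lies in some $S_i$, $i\in K$.

\section{The equations}

\begin{prop}\label{prop:ker}
Fix a triangular partition into recurrent sets. For an admissible tuple $C$ the following are equivalent:
\begin{enumerate}
\item[(i)] $C$ is compatible;
\item[(ii)] $\dim\ker M_K(C)\ge c_K$ for every part $K$;
\item[(iii)] $\ker M_K(C)$ contains a strictly positive vector for every part $K$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Let $P$ show that $C$ is compatible, and let $Y$ be a $K$-class. On $\Sigma\supseteq\supp P$, the indicator $1_Y$ depends only on $x_{B_i}$ for each $i\in K$. Hence $u^i=(P1_Y)_{B_i}$ satisfies $u^iC^i=(P1_Y)_{S_i}$ and solves \eqref{eq:M}. These $c_K$ solutions are nonzero, since $P_{B_i}>0$, and have disjoint supports.

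(ii)$\Rightarrow$(iii). Fix $k\in K$ and a point $x^Y$ in each $K$-class $Y$. By Lemma~\ref{lem:sign}, the map $u\mapsto(u^k(x^Y_{B_k}))_Y$ from the kernel to $\mathbb R^{c_K}$ is injective. By (ii) it is onto. By the same lemma, the preimage of $(1,\ldots,1)$ is strictly positive.

(iii)$\Rightarrow$(i). For each part $K$ take a positive solution $u$, and glue the arrays $u^iC^i$ by \eqref{eq:glue} to an array $Q^K$ on $\X_{S_K}$. Since $B_K\subseteq B_i$, the margin $(Q^K)_{B_K}=(u^i)_{B_K}$ is positive. The array $q_K=Q^K/(Q^K)_{B_K}$ sums to one over $x_{A_K}$. Let $P$ be the distribution on $\X$ proportional to $q_{K_1}\cdots q_{K_r}$, with the parts in triangular order. Its support is exactly $\Sigma$, so $P_F>0$ for $F\in\Delta$.

Let $K=K_t$. As in a Bayesian network, summing over $A_{K_r},\ldots,A_{K_{t+1}}$ in turn removes the last $r-t$ factors, and none of these variables lies in $S_K$. The first $t-1$ factors do not involve $x_{A_K}$. Hence $P_{S_K}=fQ^K$ for a function $f$ of $x_{B_K}$. For $i\in K$ we obtain $P_{S_i}=fu^iC^i$ and $P_{B_i}=fu^i$. So $P$ fits $C$.
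\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compatible tuples are admissible, and (4) is condition (ii) of Proposition~\ref{prop:ker}.
\end{proof}

\begin{proof}[Proof of the ``if'' directions of Theorem~\ref{thm:class}]
(a) Use the entries of $C$, which determine the numbers $c_K$ by their vanishing, and all minors of the matrices $M_K$.

(b) For each part $K$, form $M_K$ from a join tree that shows it to be reversible. For a nonempty set $Z$ of columns, let $M_{K,Z}$ consist of the columns in $Z$ and of those rows whose entries outside $Z$ are identically zero as linear forms. Our polynomials are the $|Z|\times|Z|$ minors of all the matrices $M_{K,Z}$. They vanish on a compatible tuple, because the restriction to $Z$ of a positive solution of \eqref{eq:M} lies in $\ker M_{K,Z}(C)$.

Conversely, suppose that they vanish on an admissible $C$. Given a $K$-class $Y$, put $Z=\{(i,x_{B_i}):i\in K,\ x\in Y\}$. Choose $u\neq0$ in $\ker M_{K,Z}(C)$ and extend it by zero. Consider the row of $M_K$ indexed by an edge $ij$ and a cell $z\in\X_{S_i\cap S_j}$.

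Suppose that $z$ is the projection of a point of $Y$. The row involves a column $(i,b)$ only if $b$ agrees with $z$ on $B_i\cap S_j$, which contains $R_i$. The $K$-class of a point is determined by $x_{R_i}$, so $(i,b)\in Z$. The same holds for $j$. Thus the row belongs to $M_{K,Z}$, and it annihilates $u$.

Suppose that $z$ is not such a projection. By (2), every positive entry of a slice $(i,b)\in Z$ sits at the projection of a point of $Y$, and likewise for $j$. So the entries of the row in the columns $Z$ vanish at $C$, and again it annihilates $u$.

The $K$-classes therefore give $c_K$ kernel vectors with disjoint supports, and Proposition~\ref{prop:ker} applies.

(c) Each part $K$ is a list of full conditionals on the variables $S_K$. By the theorem of \cite{SS}, its circuit binomials vanish on an admissible tuple if and only if some distribution $Q$ on $\X_{S_K}$ has these conditionals. This is necessary for compatibility. It is also sufficient, since $u^i=Q_{B_i}$ is then a positive solution of \eqref{eq:M}.
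\end{proof}

\section{The converse}

For a real array $P$ on $\X$ whose $B_i$-margin has no zero entry, put $\phi^i(P)=P_{S_i}/P_{B_i}$, and write $\phi=(\phi^1,\ldots,\phi^m)$. We shall apply $\phi$ to arrays with negative entries, as is done for marginals in \cite{AB}. Call a tuple \emph{infeasible} if no probability distribution fits it. By compactness of the simplex, the infeasible tuples form an open set. To verify (2), it is enough to find some set $\Sigma_0\subseteq\X$ with the required projections, since such a set lies in $\Sigma$.

We say that $i$ \emph{covers} $W$ if $W\subseteq S_i$ and $W\not\subseteq B_i$. A partition of $[m]$ has a \emph{clash} if two indices in different parts cover a common set. A triangular partition has no clash.

In our constructions the state of each variable $v$ includes a sign $z_v=\pm1$. In the binary format it consists of that sign alone. Put $\chi_W=\prod_{v\in W}z_v$. If $W\subseteq S_i$, each slice of $C^i$ gives $\chi_W$ a mean, and under a distribution that fits $C$ the mean of $\chi_W$ is a convex combination of these. Therefore:
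\begin{equation}\label{eq:test}
\parbox{0.84\textwidth}{If every slice of $C^i$ gives $\chi_W$ a larger mean than every slice of $C^j$, then $C$ is infeasible.}
\end{equation}
If $i$ covers $W$, every slice of $\phi^i(1+c\chi_W)$ gives $\chi_W$ the mean $c$.

\subsection{Three reductions}

\begin{lem}\label{lem:format}
If a scheme is equational, algebraic or toric in a format $d$, it has the same property in every format $e\le d$.
\end{lem}

\begin{proof}
Choose surjections $\rho_v:[d_v]\to[e_v]$, and let $w_v(x_v)$ be the reciprocal of the size of the fiber containing $x_v$. Lift a tuple $C$ of format $e$ to $\tilde C^i(x)=C^i(\rho x)\prod_{v\in A_i}w_v(x_v)$. Lifting preserves admissibility. If $P$ shows that $C$ is compatible, then $P(\rho x)\prod_vw_v(x_v)$ does so for $\tilde C$. If $\tilde P$ does so for $\tilde C$, its image under $\rho$ does so for $C$. Now substitute $\tilde C$ into the given polynomials. This takes slice-homogeneous binomials to slice-homogeneous binomials.
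\end{proof}

\begin{lem}\label{lem:witness}
Suppose that $C=\phi(P)$ is admissible and infeasible, and that the real array $P$ vanishes outside $\Sigma=\Sigma(C)$. Then the scheme is not equational in this format.
\end{lem}

\begin{proof}
For $P'$ near $P$ in $\mathbb R^\Sigma$, the tuple $\phi(P')$ has the same zeros as $C$, and it is admissible and infeasible. For $P'$ in the positive orthant of $\mathbb R^\Sigma$, it is compatible. Given polynomials $f_1,\ldots,f_k$, each rational function $f_l\circ\phi$ on $\mathbb R^\Sigma$ is either identically zero or nonzero on a dense open set. So both open sets contain a point at which only the identically zero ones vanish. The two resulting tuples cannot be distinguished by the $f_l$.
\end{proof}

\begin{lem}\label{lem:restrict}
Let $K$ be a part of a triangular partition into irreducible sets. If the scheme is algebraic in a format $d$, then so is the scheme formed by the pairs in $K$ and the same $\Delta$.
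\end{lem}

\begin{proof}
Extend an admissible tuple for $K$ by the uniform conditional arrays for $l\notin K$. The set $S_l\cap S_K$ lies in $B_K$ if $l$ is in an earlier part, and in $B_l$ if $l$ is in a later part. In both cases it is a face, so $\Sigma$ projects onto $\X_{S_l}$ and the extension is admissible.

If the extension is compatible, so is the original tuple. Conversely, let $P$ show that the original is compatible. The distribution on $\X$ proportional to $P_{S_K}/P_{B_K}$ has the same conditionals for $i\in K$, and its support contains that of $P$. It has uniform $S_l$-margin for earlier $l$, and it does not depend on $x_{A_l}$ for later $l$. So the extension is compatible. It remains to substitute the uniform arrays into the polynomials.
\end{proof}

\subsection{Cycles}

The next lemma uses the obstructions familiar from the marginal problem; compare \cite{Vor,AK}.

\begin{lem}\label{lem:cycle}
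Suppose that a scheme is equational in the binary format. Then every partition of $[m]$ into irreducible sets that has no clash is triangular, and each of its parts has a join tree.
\end{lem}

\begin{proof}
For a cyclically ordered set $W=\{v_1,\ldots,v_r\}$ with $r\ge3$, put
\begin{equation}\label{eq:cyc}
P=1+a\sum_{t=1}^r\epsilon_tz_{v_{t-1}}z_{v_t},
\end{equation}
where $\epsilon_1=-1$, the other $\epsilon_t$ are $1$, and $a\in(1-2/r,1)$ is irrational. No margin of $P$ has a zero entry, and $P_U>0$ if $U\cap W$ lies in a consecutive pair. The sum in \eqref{eq:cyc} is at most $r-2$ at every point. So no distribution gives all of its terms the mean $a$.

Since there is no clash, the sets $A_K$ are pairwise disjoint. Write $K\Rightarrow L$ for distinct parts with $A_K\cap S_L\neq\emptyset$. If the partition is not triangular, take a shortest directed cycle $K_1\Rightarrow\cdots\Rightarrow K_r\Rightarrow K_1$. Choose $v_t\in A_{K_t}\cap S_{K_{t+1}}$ and $i_t\in K_t$ with $v_t\in A_{i_t}$. Then $v_{t-1}\in B_{K_t}\subseteq B_{i_t}$, so $i_t$ covers $\{v_{t-1},v_t\}$. Thus $r=2$ would give a clash, and $r\ge3$.

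By minimality, $S_{K_t}\cap W=\{v_{t-1},v_t\}$. With $P$ as in \eqref{eq:cyc}, the array $\phi^l(P)$ is therefore positive for $l\in K_1\cup\cdots\cup K_r$. For any other $l$ it is uniform, as $A_l\cap W=\emptyset$. Every slice of $\phi^{i_t}(P)$ gives $\epsilon_tz_{v_{t-1}}z_{v_t}$ the mean $a$. So $\phi(P)$ is positive and infeasible, contrary to Lemma~\ref{lem:witness}.

Next suppose that a part $K$ has no join tree. Then its graph contains a set $W$ that is either a chordless cycle of length at least four, or a minimal clique lying in no $S_i$, $i\in K$. In the first case take $P$ as in \eqref{eq:cyc}. In the second, $|W|\ge3$. We then let $P$ depend only on $z_W$, with value $-1$ at two points that differ in exactly three coordinates and value $2$ elsewhere.

In both cases no margin of $P$ has a zero entry, and $P_{S_i}>0$ for $i\in K$. Elements of $B_K$ lie in every $S_i$, $i\in K$, so they cannot lie in $W$. Hence $W\subseteq A_K$, and $\phi^l(P)$ is uniform for $l\notin K$. So $C=\phi(P)$ is positive, and by Lemma~\ref{lem:core}(iii) its $K$-classes are the fibers of $x\mapsto x_{B_K}$.

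Suppose that $P'$ fits $C$. Fix $k\in K$, and choose a function $f$ of $x_{B_K}$ so that $P'_{B_k}-fP_{B_k}$ has a zero in every class. Lemma~\ref{lem:sign} applies to $u^i=P'_{B_i}-fP_{B_i}$, because $u^iC^i=(P'-fP)_{S_i}$. It gives $P'_{S_i}=(fP)_{S_i}$ for all $i\in K$. As $f$ and $P$ depend on disjoint sets of variables, there is a constant $c>0$ with $P'_{W\cap S_i}=cP_{W\cap S_i}$ for all $i\in K$.

For the cycle, we have seen that this is impossible. For the clique, all proper margins of $P'_W-cP_W$ vanish, so it is a multiple of $\chi_W$. But $\chi_W$ has opposite signs at the two special points, so $P'_W$ is negative at one of them. Thus $C$ is infeasible, again contrary to Lemma~\ref{lem:witness}.
\end{proof}

\subsection{Clashes}

Let $J\subseteq[m]$ and $T\subseteq[n]$. A tuple $C$ is a \emph{$(J,T)$-splice} if there are real arrays $P$ and $P'$, with $P'_U=0$ whenever $T\not\subseteq U$, such that
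\[
C^l=\phi^l(P+P')\quad(l\in J),\qquad C^l=\phi^l(P)\quad(l\notin J).
\]
Only $J=\emptyset$ is needed for Theorem~\ref{thm:class}(a). In the next two proofs we encode a sign so that it can be read from every core, but not from a set that contains no core. This is the standard secret sharing scheme for a monotone access structure \cite{ISN,BL}.

\begin{lem}\label{lem:clash}
Let $J\subsetneq[m]$, and let $T\subseteq B_j$ for all $j\in J$. Partition $[m]$ into the blocks of $[m]\setminus J$ and the blocks of $J$, and suppose that this partition has a clash.
\begin{enumerate}
\item[(i)] In some format with all $d_v\le2^{m+1}$, there is an admissible, infeasible $(J,T)$-splice. If $J=\emptyset$, the scheme is not equational in that format.
\item[(ii)] If $J=\emptyset$ and each block has only one distinct core, the scheme is not equational in the binary format.
\end{enumerate}
\end{lem}

\begin{proof}
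Number the parts $K_1,\ldots,K_r$, with the blocks of $[m]\setminus J$ first. Within each of the two families, choose the order so that no arrow leads to an earlier block. Let $i\in K_a$ and $j\in K_b$ cover $W$, where $a\ne b$.

(i) The state of $v$ consists of $z_v$ and a sign $y_{t,R,v}$ for every $t$ and every distinct core $R\ni v$ of $K_t$. This is at most $m+1$ signs. Let $\Sigma_0$ be the set of points at which, for each $t$, the product $\prod_{v\in R}y_{t,R,v}$ is the same for all cores $R$ of $K_t$. Call this common value $\psi_t$. A face contains at most one core of each $K_t$, and every other core has a sign outside the face that can be adjusted. So $\Sigma_0$ projects onto $\X_F$ for every $F\in\Delta$.

Put $h_a=1_{\Sigma_0}(1+\frac12\chi_W)$ and $h_t=1_{\Sigma_0}$ for $t\neq a$. For large $\lambda$ let
\[
P=\sum_{K_t\not\subseteq J}\lambda^t\psi_th_t,\qquad P'=\sum_{K_t\subseteq J}\lambda^t\psi_th_t .
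\]
If $U$ contains no core of $K_t$, then $(\psi_th_t)_U=0$. Indeed, changing one sign $y_{t,R,v}$ with $v\notin U$ for each core $R$ preserves $x_U$ and $h_t$ and negates $\psi_t$. The cores of $J$ are intersections of sets $B_j$, $j\in J$, so they contain $T$. Hence $P'_U=0$ when $T\not\subseteq U$.

Let $l\in K_t$, and consider the $S_l$-margin of $P+P'$ if $l\in J$, and of $P$ otherwise. By our ordering, no term with index larger than $t$ contributes. Moreover $\psi_t$ is a function of $x_{B_l}$ on $\Sigma_0$. So this margin equals
\[
\lambda^t\bigl(\psi_t\,(h_t)_{S_l}+O(1/\lambda)\bigr),
\]
and it vanishes outside the projection of $\Sigma_0$. Thus the splice $C$ is defined for large $\lambda$, and $C^l\to\phi^l(h_t)$. The limit is positive on the projection of $\Sigma_0$, so $C$ is admissible for large $\lambda$.

The set $\Sigma_0$ does not restrict the signs $z_v$. So the slice means of $\chi_W$ tend to $\frac12$ for $C^i$ and to $0$ for $C^j$, and $C$ is infeasible by \eqref{eq:test}. If $J=\emptyset$, then $C=\phi(P)$ and Lemma~\ref{lem:witness} applies.

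(ii) Let $R(t)$ be the core of $K_t$. Choose the clash with $a$ as small as possible, and put
\[
P=\sum_t\lambda^t\chi_{R(t)}+\tfrac12\lambda^a\chi_{W'},
\]
where $W'$ is the symmetric difference of $R(a)$ and $W$. Since $R(a)\subseteq B_i$, the index $i$ covers $W'$. By the choice of $a$, no index in an earlier block does.

Let $l\in K_t$ with $t\neq a$. The leading coefficient in $\lambda$ of $P_{S_l}$ is a multiple of $\chi_{R(t)}$, unless $t<a$ and $W'\subseteq S_l$. In that case it is a multiple of $\chi_{W'}$, and $W'\subseteq B_l$. Either way it is a nowhere zero function of $x_{B_l}$, so $\phi^l(P)\to\phi^l(1)$. For $l\in K_a$ the leading coefficient is $\chi_{R(a)}(1+\frac12\chi_W)_{S_l}$, so $\phi^l(P)\to\phi^l(1+\frac12\chi_W)$. For large $\lambda$, the tuple $\phi(P)$ is positive, and it is infeasible by \eqref{eq:test}. Apply Lemma~\ref{lem:witness}.
\end{proof}

\subsection{Limits}

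Suppose now that $[m]$ is irreducible. Let $H$ be the graph on $[m]$ in which $i$ and $j$ are adjacent if $i\to j$ and $j\to i$. Let $H_T$ be the subgraph induced on $\{i:T\subseteq S_i\}$. We show that if $H_T$ is disconnected, a splice can be hidden inside a limit of tuples $\phi(\tilde P)$.

\begin{lem}\label{lem:limit}
Suppose that $H_T$ is disconnected and that $J$ is one of its components. If there is an admissible, infeasible $(J,T)$-splice $C$ in a format $e$, then the scheme is not algebraic in some format $d\le2^me$.
\end{lem}

\begin{proof}
Let $\cR$ be the set of distinct cores of $[m]$, and $\cR(U)$ the set of those contained in $U$. Since $H$ is not complete, $|\cR|\ge2$. By Lemma~\ref{lem:core}(iii), no core is then empty. Enlarge the state of $v$ by a sign $y_{R,v}$ for each $R\in\cR$ containing $v$, and put $s_R=\prod_{v\in R}y_{R,v}$. An array $\mu$ on $\{\pm1\}^{\cR}$ gives an array $\hat\mu(y)=\mu(s(y))$. The $U$-margin of $\hat\mu$ is the $\cR(U)$-margin of $\mu$, up to a positive factor that depends only on $U$. Let $\nu^+$ and $\nu^-$ be the indicators of the sets where all $s_R=1$ and where all $s_R=-1$.

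By M\"obius inversion, the sums
\[
g(\cA)=\sum_{s:\ s_R=1\text{ for all }R\in\cA}\mu(s),\qquad\cA\subseteq\cR,
\]
can be prescribed arbitrarily. Choose $\mu$ so that $g(\cA)=1$ if $R_j\in\cA\subseteq\cR(S_j)$ for some $j\in J$, and $g(\cA)=0$ otherwise.

Let $l$ be a vertex of $H_T$, and let $R_l\in\cA\subseteq\cR(S_l)$. Any $j$ as above is equal or adjacent to $l$. So $g(\cA)=1$ if $l\in J$ and $g(\cA)=0$ if $l\notin J$. These sums determine the $\cR(S_l)$-margin of $\mu$ on $\{s_{R_l}=1\}$. They all equal $1$ for the unit mass at $(1,\ldots,1)$. Hence, on $\{s_{R_l}=1\}$,
\begin{equation}\label{eq:mu}
\hat\mu_{S_l}=\nu^+_{S_l}\quad\text{if }l\in J,\qquad\hat\mu_{S_l}=0\quad\text{if }l\in H_T\setminus J .
\end{equation}

With $P$ and $P'$ as in the definition of the splice, put
\[
\tilde P(y,x)=\nu^+(y)P(x)+\hat\mu(y)P'(x)+\lambda\,\nu^-(y).
\]
Each face contains at most one core, so the support of $\nu^++\nu^-$ projects onto all values of $y_F$ for $F\in\Delta$. In particular $D=\phi(\nu^++\nu^-)$ is defined. On the slices with $s_{R_l}=1$ we have $\phi^l(\tilde P)=D^l\otimes C^l$. This follows from \eqref{eq:mu} if $T\subseteq S_l$, and from $P'_{S_l}=0$ otherwise. On the slices with $s_{R_l}=-1$ we have $\phi^l(\tilde P)\to D^l\otimes\phi^l(1)$ as $\lambda\to\infty$.

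Let $\tilde C$ be the limit tuple. It is admissible, as the set $(\supp\nu^+\times\Sigma(C))\cup(\supp\nu^-\times\X)$ shows. If a polynomial $f$ vanishes on all compatible tuples, then $f\circ\phi$ vanishes on positive arrays, hence identically. So $f(\tilde C)=0$.

It remains to see that $\tilde C$ is not compatible. Suppose that $Q$ shows that it is. On the support of $Q$, an arrow $i\to j$ forces $s_{R_i}=s_{R_j}$, because of the zeros of $D^j$. So all $s_R$ agree there. The event that they equal $1$ has positive probability, and on $\supp Q$ it is determined by $y_{B_l}$ for each $l$. Conditioning on it and summing over $y$ gives a distribution that fits $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of the ``only if'' directions of Theorem~\ref{thm:class}]
We use Lemma~\ref{lem:format} throughout to pass to smaller formats.

(a) By Lemma~\ref{lem:clash}(i) with $J=\emptyset$, the partition of $[m]$ into blocks has no clash. By Lemma~\ref{lem:cycle}, it is triangular and its parts are recurrent.

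If each block has only one distinct core, Lemma~\ref{lem:clash}(ii) gives the same conclusion in every format. All arrows inside a block are then present, so the blocks are reversible. This proves (b) in that case as well. Lemma~\ref{lem:core}(iii) shows that this case applies when $\Delta=2^{[n]}$.

(b) We use induction on $m$. Suppose first that $[m]$ has a triangular partition into at least two irreducible sets. By Lemma~\ref{lem:restrict} and induction, each part has a triangular partition into reversible sets. Together these form a triangular partition of $[m]$, and we are done.

So assume that there is no such partition. By (a), $[m]$ is recurrent. We claim that no $H_T$ is disconnected. Suppose that one is. There are two cases.

Suppose that every component of $H_T$ contains an index covering $T$. Let $J$ be one component. In the binary format, $P=1$ and $P'=\frac12\chi_T$ define a positive $(J,T)$-splice, which is infeasible by \eqref{eq:test}. This contradicts Lemma~\ref{lem:limit}.

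Otherwise some component $J$ has $T\subseteq B_j$ for all $j\in J$. The blocks of $[m]\setminus J$ and of $J$ form a partition into at least two irreducible sets. By assumption it is not triangular, so by Lemma~\ref{lem:cycle} it has a clash. Lemmas~\ref{lem:clash}(i) and~\ref{lem:limit} now show that the scheme is not algebraic in a format bounded by $2^{2m+1}$. This contradiction proves the claim.

Choose a join tree with as many edges in $H$ as possible. Suppose that an edge $ij$ is not in $H$, and put $T=S_i\cap S_j$. Deleting $ij$ splits the tree in two. As $H_T$ is connected and contains $i$ and $j$, one of its edges $kl$ joins the two pieces. A variable that occurs in both pieces lies in $T\subseteq S_k\cap S_l$. So replacing $ij$ by $kl$ gives a join tree with more edges in $H$, which is impossible. Hence $[m]$ is reversible.

(c) We work in the binary format. Partition $[m]$ according to the sets $S_i$, so that the parts are full. By Lemma~\ref{lem:cycle}, it suffices to show that there is no clash. Suppose that $i$ and $j$ cover $W$ and that $w\in S_i\setminus S_j$. The arrays $P^\pm=1\pm\frac14z_w(1+\chi_W)$ are positive. Multiply $\phi(P^+)$ and $\phi(P^-)$ entrywise, and rescale every slice to have sum one. Call the resulting positive tuple $C$.

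A slice-homogeneous binomial that vanishes on the compatible tuples vanishes at the uniform tuple, so it is a multiple of a difference of monomials. It vanishes at $\phi(P^\pm)$, and therefore at $C$. Hence $C$ is compatible. But $P^+_{S_j}P^-_{S_j}$ is constant, while $P^+_{S_i}P^-_{S_i}$ is proportional to
\[
1-\tfrac1{16}(1+\chi_W)^2=\tfrac78\bigl(1-\tfrac17\chi_W\bigr).
\]
The slice means of $\chi_W$ are thus $0$ for $C^j$ and $-\frac17$ for $C^i$. This contradicts \eqref{eq:test}.
\end{proof}

\section{Examples in three and four variables}\label{sec:ex}

We abbreviate $p(x_2,x_3|x_1)$ to $(23|1)$ and $p(x_1)$ to $(1)$. Unless we say otherwise, $\Delta$ is generated by the $B_i$ and the format is large.

\begin{exmp}
All four possibilities in Theorem~\ref{thm:class} occur with three variables.
\begin{center}
\begin{tabular}{ll}
$(1|2),\ (2|1),\ (3|1)$ & toric\\
$(2|1),\ (1|2),\ (3|2),\ (2|3)$ & algebraic, not toric\\
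$(1|2),\ (23|1),\ (2|3)$ & equational, not algebraic\\
$(1|2),\ (2|3),\ (3|1)$ & not equational
\end{tabular}
\end{center}
In the first row, $(3|1)$ is a separate part. In the other rows $[m]$ is irreducible and the cores are the $B_i$. In the second and third rows, consecutive conditionals cover a common set, so the only triangular partition is the trivial one. The listed order is a join tree. In the second row it has arrows both ways along each edge. In the third it is the only join tree, and there is no arrow from $(23|1)$ to $(2|3)$. So the dependence of condition (4) on the zeros, through $c_K$, cannot be removed. The last row has no join tree.
\end{exmp}

\begin{exmp}
Consider $(1|23)$, $(2|13)$, $(3)$, $(1)$. The two conditionals form one block and the two marginals form another. Both blocks cover $\{1\}$, so inequalities are needed. If we take $\Delta=2^{[3]}$ instead, the first two cores shrink to $\{3\}$, the blocks merge, and all cores become empty. The existence of a positive joint distribution is therefore decided by equations. Here it is the zeros that cause the inequalities.
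\end{exmp}

\begin{exmp}
Theorem~\ref{thm:class}(a) can fail in small formats. Take $(234|1)$, $(14|23)$, $(13|24)$, $(2)$, and let $\Delta$ consist of all subsets of $[4]$ of size at most two. The three full conditionals form a block $K$ that clashes with $(2)$. So the scheme is not equational in large formats.

In the binary format, every admissible tuple has $c_K=1$. Otherwise some nonconstant function on $\Sigma$ would depend only on $z_1$, only on $(z_2,z_3)$, and only on $(z_2,z_4)$. Then $z_1=f(z_2,z_3)$ on $\Sigma$. Since $\{1,2\}$ and $\{1,3\}$ are faces, $f=\pm z_2z_3$. Likewise $z_1=\pm z_2z_4$. Hence $z_3z_4$ is constant on $\Sigma$, although $\{3,4\}$ is a face.

So when the circuit binomials of $K$ vanish, they determine a unique $P$. For a given $\Sigma$, its entries are rational functions of the tuple. The remaining condition $P_{\{2\}}=C^4$ is an equation, and the scheme is equational in the binary format.
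\end{exmp}

We have not tried to optimize the bound $2^{2m+1}$. It remains open which formats are exceptional in the sense of the last example, and in particular whether a bound independent of $m$ and $n$ suffices.

\end{document}
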